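\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator*{\eliminf}{ess\,lim\,inf}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[Nonconvex equations on networks]
{Hamilton--Jacobi equations on networks without convexity or regularity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider evolutive Hamilton--Jacobi equations on a finite network, with flux limiters or general monotone conditions at the vertices. The Hamiltonians are coercive, possibly nonconvex, and may be only measurable in time. We prove that a subsolution and a supersolution can be compared as soon as one of them is continuous, whatever the growth of the Hamiltonians. Existence is a different matter, since a jump can form at a vertex from Lipschitz data. We give integral conditions which prevent this, and show that they are necessary and sufficient in the class $m(|p|)\le H\le M(|p|)$ when $M$ is convex or concave.
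\end{abstract}

\maketitle

\section{Introduction}

Our aim is to determine when the Cauchy problem for a Hamilton--Jacobi equation on a network is well posed, if neither convexity in the momentum nor regularity in time is available.

Each arc $\ga$ of a finite network $\Gamma$ carries an equation
\[ u_t+H_\ga(s,t,u')=0 \qquad\text{in } (0,1)\times(0,T), \]
and no relation is assumed between the Hamiltonians of different arcs. The unknown is continuous across the vertices, where one more condition is prescribed. This can be a flux limiter, a Kirchhoff law, or a more general monotone relation among the derivatives.

Imbert and Monneau \cite{IM} introduced flux limiters and proved well posedness for quasiconvex Hamiltonians. Our starting point is the paper of Siconolfi \cite{Si}, who works on each arc separately and reduces the problem to one for the traces at the vertices. He obtains existence, uniqueness and stability on networks without loops, for constant flux limiters and Hamiltonians which are independent of time, coercive, convex and locally Lipschitz in the momentum. Pozza \cite{Po} allows loops and a Lipschitz--type dependence on time, for convex superlinear Hamiltonians.

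Convexity was removed by Lions and Souganidis \cite{LS1,LS2}, for Hamiltonians which are Lipschitz in time uniformly in the momentum. See also \cite{Mo,BC}, and \cite{FM} for general junction conditions. On a half--line, Forcadel, Imbert and Monneau \cite{FIM} relaxed the time regularity to a bound of the form $|H(s,t,p)-H(s,\tau,p)|\le C|t-\tau|(1+H^+)$.

Data which are only measurable in time arise when a flux limiter is used as a control \cite{CS}. The closest work in this direction is that of Briani \cite{Br}. She treats two half--lines with convex Hamiltonians, globally Lipschitz in the momentum, and discusses extensions to nonconvex equations and to networks. Her comparison proof approximates the data by functions continuous in time. It needs either a Lipschitz bound in space on the functions to be compared, or an approximation which is uniform in the momentum.

On the real line, measurability in time is known to be harmless \cite{I1,LP}, and one may expect the same on a network. We show that this is true for uniqueness and false for existence. The difficulty is that, without convexity, a vertex can steepen an incoming front again and again, so that no Lipschitz estimate holds. Our main results are the following.
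\begin{itemize}
\item[--] The comparison principle holds if one of the two functions is continuous, see Theorem \ref{comparison}. Besides coercivity, we only ask on each arc for one of the two usual conditions giving comparison in its interior. There is no restriction on growth.
\item[--] Continuous solutions are stable under $L^1$ convergence in time of the data, see Theorem \ref{stability}.
\item[--] Under an integral condition {\bf (G)}, comparison holds for semicontinuous functions and a continuous solution exists, see Theorems \ref{comparison} and \ref{existence}. The condition is automatic for Hamiltonians which are independent of time, or quasiconvex, or bounded above and below by multiples of the same power of $|p|$.
\item[--] Condition {\bf (G)} is sharp, see Theorem \ref{sharp}. Consider the Hamiltonians with $m(|p|)\le H\le M(|p|)$. A continuous solution always exists if and only if
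\[ \int^\infty\frac{M^{-1}(m(L))}{L^2}\,dL=\infty \quad (M\text{ convex}),\qquad \int^\infty\frac{dm}{M}=\infty\quad (M\text{ concave}). \]
For $|p|^q\le H\le |p|^q\log^\beta(e+|p|)$, $q\ge1$, this means $\beta\le q$.
\end{itemize}
The comparison, existence and uniqueness results of \cite{Si} are a special case, see Remark \ref{classical}. We do not consider unbounded arcs or infinite networks, which some of the papers above admit, and we make no claim of sharpness when $M$ is neither convex nor concave.

As in \cite{Si}, we look at the traces on the vertices. The semidiscrete equation is replaced by a measure on the time axis, namely the derivative of the running maximum of $u-v$. We show by three different arguments that it has no atoms, no singular part and no absolutely continuous part. Growth conditions enter only in the first one. We borrow the inward shift of a subsolution from Soner \cite{So}. We also rely on a local comparison result for Lipschitz subsolutions, whose proof combines the analysis of slopes of \cite{LS2,FIM} with the approximation in time of \cite{I1,BR,Br}.

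Sections \ref{pre} and \ref{setting} contain the notation, the assumptions and the definition of solution. Section \ref{basic} collects properties of subsolutions. The heart of the paper is Section \ref{measure}, where the measure is studied. The well posedness results are derived in Section \ref{well}, and Section \ref{loss} is about sharpness. The local comparison result is proved in Appendix \ref{app}.

\section{Preliminaries}\label{pre}

\subsection{Networks}
A network $\Gamma\subset\R^N$ is a connected union of finitely many regular simple arcs $\ga:[0,1]\to\R^N$, which meet only at their endpoints. These form the set $\VV$ of vertices. Loops are allowed. With $\ga$ we also regard $-\ga(s)=\ga(1-s)$ as an arc, and we set
\[ \Gamma_x=\{\ga\mid \ga(0)=x\},\qquad x\in\VV. \]
This orientation is opposite to that of \cite{Si}. We let $d$ be the path distance for which every arc has length $1$. When an arc is fixed, we write $u(s,t)$ for $u(\ga(s),t)$. A prime denotes the derivative in $s$. At a vertex $x$, $Du$ is the vector of the slopes $(u\circ\ga)'(0,t)$, $\ga\in\Gamma_x$, and $\one=(1,\dots,1)$.

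\subsection{Notation}
A {\em backward neighborhood} of $(z_0,t_0)$ is a neighborhood intersected with $\{t\le t_0\}$. Backward local extrema are defined accordingly. We say that $\varphi$ {\em touches} $u$ from above (below) at a point if $u-\varphi$ has a backward local maximum (minimum) there. {\em Lipschitz in space} always means uniformly in time. Lebesgue measure is denoted by $|\cdot|$.

The {\em running maximum} of an upper semicontinuous function $\psi$ on $[t_0,T)$ is $\Phi(t)=\max_{[t_0,t]}\psi$. It is nondecreasing and right continuous. We call $t$ a {\em record} if $\psi(t)=\Phi(t)$. The records form a closed set, on which the measure $d\Phi$ is concentrated.

\section{Setting of the problem and definition of solution}\label{setting}

We fix $T<\infty$ and Hamiltonians $H_\ga:[0,1]\times[0,T]\times\R\to\R$ with $H_{-\ga}(s,t,p)=H_\ga(1-s,t,-p)$. We assume throughout that each $H=H_\ga$ satisfies:
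\begin{itemize}
\item[\bf(H1)] $H$ is measurable in $t$, and the functions $H(\cdot,t,\cdot)$ are equibounded and equicontinuous on bounded sets;
\item[\bf(H2)] $H(s,t,p)\to+\infty$ as $|p|\to\infty$, uniformly in $(s,t)$;
\item[\bf(H3)] for a concave modulus $\om$, one of the following holds:
\begin{itemize}
\item[\bf(a)] $|H(s,t,p)-H(s,\tau,p)|\le\om\big(|t-\tau|(1+|H(s,\tau,p)|)\big)$;
\item[\bf(b)] $|H(s,t,p)-H(r,t,p)|\le\om\big(|s-r|(1+|p|)\big)$.
\end{itemize}
\end{itemize}
We speak of arcs of type (a) and (b), and a network may contain both. Hamiltonians independent of $t$ are of type (a), and those independent of $s$ are of type (b). We set
\[ H^-_\ga(t,p)=\inf_{q\le p}H_\ga(0,t,q). \]
The next condition is assumed only where stated.
\begin{itemize}
\item[\bf(G)] Every arc $\ga$ which is not of type (a) satisfies one of the following, for all $t$ and all large $L$.
\begin{itemize}
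\item[\bf(G1)] There are a continuous nondecreasing function $m$ and a Borel function $D\ge1$ with
\[ H^-_\ga(t,-L)\ge\max\{m(L),\,H_\ga(0,t,-L)-D(L)\},\qquad \int^\infty\frac{dm}{D}=\infty. \]
\item[\bf(G2)] There are a constant $C$ and a nondecreasing function $P$, with $0<P(L)\le L$, such that
\[ H_\ga(0,t,-P(L))\le H^-_\ga(t,-L)+C,\qquad \int^\infty\frac{P(L)}{L^2}\,dL=\infty. \]
\end{itemize}
\end{itemize}
Quasiconvex Hamiltonians satisfy {\bf(G2)} with $P(L)=L$. If $c|p|^q-C\le H\le C|p|^q+C$ with $c,q>0$, then {\bf(G1)} holds with $m(L)=cL^q-C$ and $D$ a multiple of $L^q$.

At each vertex $x$ we impose the condition
\[ \kappa_x u_t+F_x(t,Du)=0, \]
where $F_x$ is nonincreasing in each slope and the vertex is of one of two kinds.
\begin{itemize}
\item[--] {\em Dynamic:} $\kappa_x=1$, $F_x$ is measurable in $t$, and the functions $F_x(t,\cdot)$ are equibounded and equicontinuous on bounded sets.
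\item[--] {\em Kirchhoff:} $\kappa_x=0$, $F_x$ is continuous, $F_x(t,p+h\one)<F_x(t,p)$ for $h>0$, and $F_x(t,R_0\one)<0<F_x(t,-R_0\one)$ for some $R_0>0$ and all $t$.
\end{itemize}
We take the same $R_0$ for all vertices. A flux limiter $c_x(t)$ is the dynamic condition $F_x=-c_x(t)$. The whole problem is denoted by (HJ$\Gamma$).

Following \cite{I1,LP}, a {\em test function} has the form $\varphi=\psi(z,t)+B(t)$. Here $\psi$ is continuous, $\psi\circ\ga$ is $C^1$ up to the boundary for each $\ga$, and $B$ is absolutely continuous. Given $(z_0,t_0)$, consider the functions of $t$
\[ \varphi_t(z_0,t)+H_\ga\big(s_0,t,(\varphi\circ\ga)'(s_0,t_0)\big),\qquad\text{for all }\ga,s_0\text{ with }\ga(s_0)=z_0. \]
If $z_0=x\in\VV$, add to them $\kappa_x\varphi_t(x,t)+F_x(t,D\varphi(x,t_0))$. We call $\varphi$ {\em strictly super} at $(z_0,t_0)$ if all these functions have positive essential lower limit as $t\to t_0$. We call it {\em strictly sub} if they all have negative essential upper limit.

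\begin{Definition}\label{def}
A bounded upper semicontinuous function $u$ on $\Gamma\times[0,T)$ is a {\em subsolution} if, for every $t_0\in(0,T)$:
\begin{itemize}
\item[\bf(i)] no test function touches $u$ from above at a point $(z_0,t_0)$ where it is strictly super;
\item[\bf(ii)] for every arc $\ga$, no test function $\varphi$ on $[0,1]\times[0,T)$ touches $u\circ\ga$ from above at $(0,t_0)$ and satisfies
\[ \eliminf_{t\to t_0}\big[\varphi_t(0,t)+H^-_\ga(t,\varphi'(0,t_0))\big]>0. \]
\end{itemize}
A bounded lower semicontinuous function is a {\em supersolution} if no test function touches it from below at a point, with $t_0>0$, where it is strictly sub. A {\em solution} is both, and is therefore continuous.
\end{Definition}

\begin{Remark}\label{open}
By equicontinuity, strictness persists at nearby points and under $C^1$--small changes of $\psi$. A function stays strictly super if we add to it a nondecreasing absolutely continuous function of time. Two facts follow.

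First, ordinary local extrema give the same definition as backward ones. Indeed, a backward maximum produces an ordinary one nearby if we add $d(z,z_0)^2+(t-t_0)^2+j((t-t_0)^+)^2$ to $\varphi$, with $j$ large.

Second, {\bf(i)} implies {\bf(ii)} when $u$ is continuous. After making the maximum strict, add $\alpha/s$ to $\varphi$ and let $\alpha\to0^+$. This moves the maximum into the open arc and lowers the slope. Thus {\bf(ii)} only plays the role of the weak continuity condition of \cite{IM}.
\end{Remark}

\begin{Remark}\label{classical}
For continuous data it is enough to use test functions with $B=0$. If $\psi+B$ is strictly super and touches $u$ from above, so does $\psi+kt$, for a suitable constant $k$ with $k\le B'$ a.e.\ near $t_0$. Supersolutions are treated alike. We thus recover the usual relaxed junction conditions of \cite{IM,LS2,FM}. In particular, the sub and supersolutions of \cite{Si} satisfy Definition \ref{def} with $F_x=-c_x$, and the Hamiltonians there are of type (a).
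\end{Remark}

Replacing $H_\ga$, $F_x$, $u$ by $H_\ga+c$, $F_x+\kappa_xc$, $u-ct$ affects none of the assumptions. In Sections \ref{basic}--\ref{well} and in the Appendix we may therefore suppose that $H_\ga\ge1$. The letter $A\ge1$ stands for a bound on the absolute value of the sub and supersolutions at hand.

\section{Properties of subsolutions}\label{basic}

\subsection{Basic facts}
Assumption {\bf(H3)} is not used in this subsection. The first result is proved in Appendix \ref{app}.

\begin{Proposition}\label{local}
Let $w$ be bounded, upper semicontinuous and Lipschitz in space on a backward neighborhood of $(z_0,t_0)$, $t_0>0$. Assume that $w+\eta t$ satisfies {\bf(i)} there, for some $\eta>0$. If $v$ is a supersolution, then $w-v$ does not have a backward local maximum at $(z_0,t_0)$.
\end{Proposition}

We denote by $C(L)$ a common upper bound for all the $H_\ga$ on $|p|\le\max\{L,R_0\}$ and for $F_x(t,0)$ at the dynamic vertices.

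\begin{Lemma}\label{fast}
If $w$ is $L$--Lipschitz in space and $w(z_0,t)+C(L)t$ is nonincreasing near $t_0$, then $w$ satisfies {\bf(i)} at $(z_0,t_0)$.
\end{Lemma}
\begin{proof}
Let $\varphi$ be strictly super and touch $w$ from above. Its slopes in the directions leaving $z_0$ are at least $-L$. If one of them is at most $\max\{L,R_0\}$, as always happens inside an arc, then $\varphi_t>-C(L)$ a.e.\ near $t_0$. Otherwise $z_0=x$ is a vertex and $F_x(t,D\varphi)\le F_x(t,R_0\one)$. So $x$ is dynamic, and again $\varphi_t>-C(L)$. Hence $(w-\varphi)(z_0,\cdot)$ is strictly decreasing near $t_0$, which is absurd.
\end{proof}

Applying Proposition \ref{local} to $\psi-(C(L)+\eta)(t-t_0)$, we obtain:

\begin{Corollary}\label{barrier}
If $v$ is a supersolution, $\psi$ is $L$--Lipschitz on $\Gamma$ and $v(\cdot,t_0)\ge\psi$, then $v(\cdot,t)\ge\psi-C(L)(t-t_0)$ for $t\ge t_0$.
\end{Corollary}

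In the rest of the section $u$ is a subsolution and $f_x=u(x,\cdot)$.

\begin{Lemma}\label{spread}
The function $u$ is nonincreasing in $t$. Moreover, let $Nt>2A$ and let $H_\ga\ge N+1$ for $|p|\ge L$. Then
\[ S(s,t)=\max_{0\le\tau\le t}\{u(\ga(s),\tau)-N(t-\tau)\} \]
is $L$--Lipschitz in $s\in[0,1]$.
\end{Lemma}
\begin{proof}
Since $H_\ga\ge1$, {\bf(i)} and {\bf(ii)} force the maximum of $u(s,t)-j(s-s_0)^2$ on $[0,1]\times[t_1,t_2]$ to be attained at $t=t_1$. Letting $j\to\infty$ gives $u(s_0,t_2)\le u(s_0,t_1)$.

Next maximize $u(s,\tau)-N(t-\tau)-L|s-s_0|$ on $[0,1]\times[0,t]$. At a maximizer $\tau>0$, because $Nt>2A$. If $s\ne s_0$ we contradict {\bf(i)}, or {\bf(ii)} for $\ga$ or $-\ga$. So the maximum is $S(s_0,t)$, which is the claim.
\end{proof}

Taking $N>2A/(t'-t)$, we see that for $t<t'$ there is $L$ with
\begin{equation}\label{later}
f_x(t')\le u(\ga(s),t)+Ls\qquad\text{for } s\in[0,1],\ \ga\in\Gamma_x.
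\end{equation}

For $\lambda\ge1$, let $K_\lambda$ be the set of $t\in[1/\lambda,T-1/\lambda]$ such that
\[ |f_x(\tau)-f_x(t)|\le\lambda|\tau-t|\qquad\text{for all }\tau\in[0,T),\ x\in\VV. \]
These sets are compact. They cover almost all of $(0,T)$, since the $f_x$ are bounded and monotone.

\begin{Lemma}\label{cones}
For each $\lambda$ there is $n_0$ such that $|u(\ga(s),t)-f_x(t)|\le n_0s$ for all $t\in K_\lambda$, $\ga\in\Gamma_x$, $s\in[0,1]$.
\end{Lemma}
\begin{proof}
Use Lemma \ref{spread} with $N=2\lambda(A+1)$. Since $S(0,t)=f_x(t)$,
\[ u(s,\tau)\le f_x(t)+N(t-\tau)+Ls\qquad\text{for }\tau\le t. \]
This gives the upper bound. For $0<s<1/(3L)$ put $\theta=3Ls/\lambda$. Then
\begin{align*}
f_x(t)-3Ls&\le f_x(t+\theta)\le S(s,t+\theta)+Ls\\
&\le\max\{u(s,t),\,f_x(t)+Ls-N\theta\}+Ls.
\end{align*}
As $N\theta\ge6Ls$, we get $u(s,t)\ge f_x(t)-4Ls$. For larger $s$ we use that $u$ is bounded.
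\end{proof}

\subsection{Lipschitz approximation on an arc}
Assume now that $u+3\eta t$ is also a subsolution, with $\eta>0$. By {\bf(H3)} and $H\ge1$, there is $c$ such that $\om(r)\le\eta+cr$ and, on the arcs of type (a),
\[ H(s,t,p)\le\eta+(1+c|t-\tau|)H(s,\tau,p). \]
For $n\ge1$ we put $N(t)=ne^{2ct}$ and
\[ u^n_\ga(s,t)=\begin{cases}
\max_{0\le\tau\le t}\{u(s,\tau)-N(t)(t-\tau)\}&\text{for type (a)},\\[1mm]
\max_{0\le r\le1}\{u(r,t)-N(t)|r-s|\}&\text{for type (b)}.
\end{cases} \]
If both conditions hold, we choose one, the same for $\ga$ and $-\ga$. These functions are upper semicontinuous, nonincreasing in $t$, and decrease to $u\circ\ga$ as $n\to\infty$. They are Lipschitz in space for $nt>2A$; for type (a) this is Lemma \ref{spread}.

We call $(s,t)$ {\em regular} if $0<s<1$, $nt>2A$ and, for type (b), neither $r=0$ nor $r=1$ is a maximizer. A regular point has a backward neighborhood of regular points. This is because $u^n_\ga$ is Lipschitz in $s$ and nonincreasing in $t$, while $u$ is upper semicontinuous.

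\begin{Lemma}\label{approx}
The function $u^n_\ga+2\eta t$ satisfies {\bf(i)} at regular points. For type (b), if $N(t)$ is replaced by a constant $L\ge1$, the same holds for $u^n_\ga-\om(4A)t$.
\end{Lemma}
\begin{proof}
Let $\varphi$ touch $u^n_\ga$ from above at a regular point $(s_0,t_0)$, and put $p=\varphi'(s_0,t_0)$, $N=N(t_0)$.

{\em Type (a).} Let $\tau_0>0$ be a maximizer. If $\tau_0=t_0$, then $\varphi$ touches $u$ and we are done. Otherwise put $\delta=t_0-\tau_0$. Varying $(s,\tau)$ gives $H(s_0,\tau_0,p)\le N-3\eta$, hence $H(s_0,t_0,p)\le(1+c\delta)N-2\eta$. Varying $t$ gives $\eliminf\varphi_t\le-(1+2c\delta)N$. So $\varphi+2\eta t$ is not strictly super.

{\em Type (b).} Let $r_0$ be a maximizer and $\delta=|r_0-s_0|$. Then $|p|\le N$, and $\varphi(r+s_0-r_0,t)+N(t)\delta$ touches $u$ from above at $(r_0,t_0)$. In passing from $s_0$ to $r_0$, the Hamiltonian loses at most $\om(2N\delta)\le\eta+2cN\delta$, and the time derivative gains $2cN(t)\delta$. Since $u+3\eta t$ is a subsolution, $\varphi+2\eta t$ is not strictly super. If $N\equiv L$ there is no gain, and the loss is at most $\om(4A)$ because $L\delta\le2A$.
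\end{proof}

\section{A measure on the time axis}\label{measure}

\subsection{Definition and first properties}
In this section $u+3\eta t$ is a subsolution, with $\eta>0$, and $v$ is a supersolution which is nonincreasing in $t$. The traces $f_x=u(x,\cdot)$ and $g_x=v(x,\cdot)$ are nonincreasing. The first is left continuous and the second is right continuous. We set
\[ \Psi(t)=\max_{\Gamma\times[0,t]}(u-v),\qquad \nu=d\Psi,\qquad \mu_x=-dg_x, \]
and we want to show that the measure $\nu$ on $(0,T)$ vanishes. For $\ga\in\Gamma_x$ let
\begin{gather*}
V^\ga_L(t)=\min_{0\le s\le1}\{v(\ga(s),t)+Ls\},\\
Z_\ga=\{t\mid V^\ga_L(t)=g_x(t)\text{ for some }L\},\qquad
\mathcal R_x=\{t\mid f_x(t)-g_x(t)=\Psi(t)\}.
\end{gather*}
Thus $Z_\ga$ is the set of times at which $v$ lies, along $\ga$, above a line through its value at $x$. Finally, $\Phi_n$ is the running maximum of $\max_{\ga,s}[u^n_\ga(s,t)-v(\ga(s),t)]$. It decreases to $\Psi$ as $n\to\infty$.

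\begin{Lemma}\label{records}
At a record $t>2A/n$ of $\Phi_n$ no maximizer is regular, and
\begin{equation}\label{bad}
\Phi_n(t)\le\max_\ga\,[u^n_\ga(0,t)-V^\ga_n(t)].
\end{equation}
The measure $\nu$ is concentrated on $\bigcup_x\mathcal R_x$.
\end{Lemma}
\begin{proof}
The first assertion follows from Lemma \ref{approx} and Proposition \ref{local}. Up to inverting the arc, we then have $s=0$, or the arc is of type (b) and $r=0$ is a maximizer. Both cases give \eqref{bad}. The right side of \eqref{bad} is upper semicontinuous and decreases to $\max_x(f_x-g_x)$. Hence, for $0<t_0<t_1$,
\[ \Psi(t_1)\le\max\Big\{\Psi(t_0),\ \max_x\max_{[t_0,t_1]}(f_x-g_x)\Big\}. \]
By upper semicontinuity, $\Psi$ is constant near any time outside $\bigcup_x\mathcal R_x$.
\end{proof}

\subsection{An estimate on a single arc}
Fix $\ga\in\Gamma_x$ and $t_0>0$. A minimizer of $v(\cdot,t_0)+(8A+1)\,d(\cdot,\ga(1/2))$ on $\Gamma$ has the form $\ga(Y)$ with $1/4<Y<3/4$. Corollary \ref{barrier}, applied to a cone with tip at this point, gives
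\begin{equation}\label{anchor}
v(Y,t)\ge v(Y,t_0)-C(8A+1)\,(t-t_0)\qquad\text{for }t\ge t_0.
\end{equation}
This will screen $x$ from the other end of the arc. For $s\le3/4$ and $n$ large we set
\[ w_n(s,t)=u^n_\ga(s,t)\ \text{ for type (a)},\qquad w_n(s,t)=u^n_\ga(s+3A/n,t)\ \text{ for type (b)}. \]

\begin{Lemma}\label{onearc}
There are a constant $C$, independent of $t_0$, and $\eps_n\to0$ such that, for $n$ large, $s\le1/4$ and $t\ge t_0$,
\[ w_n(s,t)-v(s,t)\le\Psi(t_0)+\eps_n+C(t-t_0)+\mu_x\big(Z_\ga\cap(t_0,t]\big). \]
\end{Lemma}
\begin{proof}
For type (b), the maximizers defining $w_n(s,t)$ lie within $2A/n$ of $s+3A/n$, so they are never endpoints. The slopes of $w_n$ are bounded by $ne^{2cT}$, so the shift changes $H$ by at most $C_1=\om(6Ae^{2cT})$. For both types, therefore, $w_n-C_1t$ satisfies {\bf(i)} for $0<s<Y$, $t\ge t_0$.

Take $C$ larger than $C_1$ and $C(8A+1)$. Let $\Theta$ be the running maximum, from $t_0$ on, of
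\[ \max_{0\le s\le Y}(w_n-v)(s,t)-C(t-t_0). \]
By semicontinuity, $\Theta(t_0)\le\Psi(t_0)+\eps_n$ with $\eps_n\to0$.

Consider a record $t>t_0$. The maximum is not attained at $Y$, by \eqref{anchor} and the monotonicity of $w_n$. It is not attained in $(0,Y)$, by Proposition \ref{local}. So it is attained at $s=0$. As $w_n$ is Lipschitz in space, this implies $t\in Z_\ga$. It also implies
\[ \Theta(t)-\Theta(t')\le g_x(t')-g_x(t)\qquad\text{for } t_0\le t'<t. \]
The last inequality extends to every $t$, by passing to the last record before $t$. Thus $d\Theta\le\mu_x$, and $d\Theta$ is concentrated on $Z_\ga$. The claim follows.
\end{proof}

\subsection{Atoms}

\begin{Proposition}\label{atoms}
If $\nu(\{t^*\})>0$, there is a vertex $x$ such that both $f_x$ and $g_x$ are discontinuous at $t^*$, and {\bf(G)} fails.
\end{Proposition}
\begin{proof}
By Lemma \ref{records}, $t^*\in\mathcal R_x$ for some $x$, which we drop from the notation. Adding constants to $u$ and $v$, and enlarging $A$, we may assume
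\[ u\le v\ \text{ for }t<t^*,\qquad g(t^*)=0,\qquad f(t^*)=h>0. \]
Then $g\ge f\ge h$ before $t^*$, so $g$ jumps at $t^*$.

\smallskip\noindent{\bf Step 1.} There is $\ga\in\Gamma_x$ such that, with $V_L=V_L^\ga$,
\begin{equation}\label{low}
V_L(t^*-)\le0\qquad\text{for all }L.
\end{equation}
Otherwise $v(z,t)\ge\delta-L\,d(z,x)$ for some $\delta,L>0$ and all $z\in\Gamma$, $t<t^*$. Corollary \ref{barrier} would then give $g(t^*)\ge\delta$.

Since $u(\cdot,t^*)\le v(\cdot,t)$ for $t<t^*$, \eqref{later} and \eqref{low} yield $f(t^*+)\le0$. So $f$ jumps as well.

It remains to show that $\ga$ is not of type (a) and satisfies neither {\bf(G1)} nor {\bf(G2)}. Let $\eps=h/20$. Let $C$ exceed $\om(6A)$, $C(8A+1)$, the constant of Lemma \ref{onearc}, and that of {\bf(G2)} if this holds. Fix $t_0<t^*$ with
\[ C(t^*-t_0)\le\eps,\qquad f(t_0)-f(t^*)\le\eps,\qquad g(t_0)-g(t^*-)\le\eps. \]
If $\ga$ is of type (a), Lemma \ref{onearc} with a fixed large $n$ gives
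\[ v(s,t)\ge u^n_\ga(s,t)-3\eps\ge h-Ls-3\eps\qquad\text{for } s\le1/4,\ t_0\le t<t^*, \]
where $L$ is a Lipschitz constant of $u^n_\ga$. This contradicts \eqref{low}. From now on $\ga$ is of type (b).

\smallskip\noindent{\bf Step 2.} Put $W_P=\min\{V_P,h\}$, a concave function of $P$. For $P\ge3A$ and $t_0\le t<t'<t^*$ we have
\begin{equation}\label{slow}
W_P(t)-W_P(t')\le\int_t^{t'}\big(H_\ga(0,\tau,-P)+C\big)\,d\tau .
\end{equation}
Indeed, consider $W_P(t)-Ps-\int_t^\tau(H_\ga(0,\cdot,-P)+C)$ for $\tau\in[t,t']$. It is strictly sub for $0<s<3A/P$, by {\bf(H3)(b)}. It lies below $v$ for $\tau=t$, for $s=0$ and for $s\ge3A/P$, and hence everywhere.

\smallskip\noindent{\bf Step 3.} With $Y$ as in \eqref{anchor}, set
\begin{gather*}
w_L(s,t)=\max_{0\le r\le1}\{u(r,t)-L|r-s|\},\\
\psi_L(t)=\max_{0\le s\le Y}(w_L-v)(s,t)-C(t-t_0).
\end{gather*}
We only consider $L>8A$ so large that $\psi_L(t_0)\le\eps$. Let $t_L>t_0$ be the first time at which $\psi_L\ge h/2$. Since $\psi_L\ge h-V_L-\eps$ on $[t_0,t^*]$, \eqref{low} shows that $t_L$ exists and $t_L<t^*$. The same inequality for $t<t_L$, together with \eqref{slow}, gives
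\begin{equation}\label{high}
W_L(t_L)\ge h/2-\eps .
\end{equation}
Note that $t_L$ is nondecreasing in $L$. We claim that
\begin{equation}\label{top}
\int_{t_L}^tH^-_\ga(\tau,-L)\,d\tau\le f(t_L)-f(t)+C(t-t_L)\qquad\text{for }t_L\le t\le t^*.
\end{equation}

Let $s_L$ be a maximizer in $\psi_L(t_L)$. The value at $s=Y$ is at most $\eps$, by \eqref{anchor}. The value at $s=0$ is at most $\eps+g(t_0)-g(t_L)\le2\eps$. So $0<s_L<Y$. By Lemma \ref{approx} and Proposition \ref{local}, an endpoint is a maximizer in $w_L(s_L,t_L)$, and it must be $r=0$ because $L>8A$. Therefore $Ls_L\le2A$ and
\begin{gather*}
u(r,t_L)\le f(t_L)-Lr\qquad\text{for }r\le s_L,\\
u(s_L,t_L)\le v(s_L,t_L)\le f(t_L)-Ls_L-h/2 .
\end{gather*}
Let $I(t)=\int_{t_L}^t(H^-_\ga(\tau,-L)-C)\,d\tau$ and $\phi(r,t)=f(t_L)-Lr-I(t)$. This function is strictly super for $0<r<s_L$, and at $r=0$ it satisfies the inequality in {\bf(ii)}. It lies above $u$ at $t=t_L$. It also lies above $u$ at $r=s_L$, as long as $I\le h/2$. So, as long as $I\le h/2$, we have $u\le\phi$ on $[0,s_L]$, and in particular $I(t)\le f(t_L)-f(t)\le\eps$. Hence $I$ never reaches $h/2$ on $[t_L,t^*]$, and \eqref{top} holds.

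\smallskip\noindent{\bf Step 4.} Assume {\bf(G1)}. Combining \eqref{low}--\eqref{top} we get
\[ h/2-\eps\le\int_{t_L}^{t^*}\big(H^-_\ga(\tau,-L)+D(L)+C\big)\,d\tau\le3\eps+D(L)(t^*-t_L). \]
So $t^*-t_L\ge h/(4D(L))$. On the other hand, take $L_0<\dots<L_j$ and put $t_{L_{j+1}}=t^*$. By \eqref{top},
\[ \sum_{k=0}^jm(L_k)(t_{L_{k+1}}-t_{L_k})\le2\eps . \]
Summation by parts bounds $\sum_{k\ge1}(m(L_k)-m(L_{k-1}))(t^*-t_{L_k})$ by a constant depending only on $L_0$. Hence $\int^\infty(t^*-t_L)\,dm(L)<\infty$, which contradicts $\int^\infty dm/D=\infty$.

\smallskip\noindent{\bf Step 5.} Assume {\bf(G2)}, so that $P(L)\to\infty$. For $L_0$ large put $L_k=2^kL_0$, $P_k=P(L_k)$, $\tau_k=t_{L_k}$. By \eqref{slow}, {\bf(G2)} and \eqref{top},
\[ W_{P_k}(\tau_k)-W_{P_k}(t)\le f(\tau_k)-f(t)+3C(t-\tau_k)\qquad\text{for }\tau_k\le t<t^*. \]
Letting $t\to t^*$ gives $W_{P_k}(\tau_k)\le4\eps$. Taking $t=\tau_{k+1}$ shows that the numbers $a_k=W_{P_k}(\tau_k)-W_{P_k}(\tau_{k+1})\ge0$ are summable.

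At time $\tau_{k+1}$ we have $W_{P_k}\le4\eps$ and, by \eqref{high}, $W_{L_{k+1}}-W_{P_k}\ge h/4$. Since $P_k\le P_{k+1}\le L_{k+1}$, concavity yields
\[ W_{P_{k+1}}(\tau_{k+1})\ge W_{P_k}(\tau_k)-a_k+\frac h4\,\frac{P_{k+1}-P_k}{L_{k+1}} . \]
The left side is bounded, so $\sum(P_{k+1}-P_k)/L_{k+1}<\infty$. Summing by parts, $\sum P_k/L_k<\infty$. This contradicts $\int^\infty P(L)L^{-2}dL=\infty$.
\end{proof}

\subsection{The singular part}

\begin{Proposition}\label{singular}
If $\nu$ has no atoms, it is absolutely continuous.
\end{Proposition}
\begin{proof}
By Lemma \ref{records}, it is enough to show that $\nu(E)=0$ when $E\subset\mathcal R_x$ is a Borel set with $|E|=0$. Discarding a countable set, we may assume that $f_x$ and $g_x$ are continuous at each point of $E$.

Let $t\in E$ and $\ga\in\Gamma_x$. Then $\liminf_nw_n(0,t)\ge f_x(t)$. This is clear for type (a). For type (b) it follows from \eqref{later} and the continuity of $f_x$ at $t$. So Lemma \ref{onearc} gives
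\[ \nu((t_0,t])\le C(t-t_0)+\mu_x(Z_\ga\cap(t_0,t])\qquad\text{for } 0<t_0<t. \]
Cover a compact set $E'\subset E$ by finitely many disjoint open intervals. In each of them, take for $t_0$ the left endpoint and for $t$ the last point of $E'$. Shrinking the cover, we get $\nu(E')\le\mu_x(Z_\ga\cap E')$. By inner regularity this holds for all Borel sets $E'\subset E$. In particular $\nu(E\setminus Z_\ga)=0$ for {\em every} $\ga\in\Gamma_x$, and so
\[ \nu(E)\le\mu_x(E\cap Z),\qquad\text{where } Z=\bigcap_{\ga\in\Gamma_x}Z_\ga . \]

Now $Z$ is contained in the union over $L\in\mathbb N$ of the Borel sets
\[ Z^L=\{t\mid v(\cdot,t)\ge g_x(t)-L\,d(\cdot,x)\text{ on }\Gamma\}. \]
By Corollary \ref{barrier}, $\mu_x((t,t'])\le C(L)(t'-t)$ if $t\in Z^L$ and $t'>t$. Cover a compact set $E'\subset E\cap Z^L$ as before, and use this time the first point of $E'$ in each interval. It is not an atom of $\mu_x$, so we obtain $\mu_x(E')\le C(L)|E'|=0$. Hence $\nu(E)=0$.
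\end{proof}

\subsection{The absolutely continuous part}

\begin{Proposition}\label{ac}
If $\nu$ is absolutely continuous, then $\nu=0$.
\end{Proposition}
\begin{proof}
Fix $K=K_\lambda$ and let $n$ be larger than $2A\lambda$ and than the constant $n_0$ of Lemma \ref{cones}. For $t\in K$ and $\ga\in\Gamma_x$ we then have
\begin{equation}\label{good}
u^n_\ga(0,t)=f_x(t)=\min_s\{u(\ga(s),t)+ns\},
\end{equation}
and all the points $(s,t)$ with $0<s<1$ are regular.

\smallskip\noindent{\bf Step 1.} We show that a density point $t_0\in K$ is not a record of $\Phi_n$. If it were, by Lemma \ref{records} the maximum would be attained at a vertex $x$. Let $L$ be a Lipschitz constant in space for the $u^n_\ga$ near time $t_0$, and let $k(t)=\max_{\ga\in\Gamma_x}u^n_\ga(0,t)$. On a backward neighborhood of $(x,t_0)$ define, for $\ga\in\Gamma_x$,
\[ w(\ga(s),t)=\max\{u^n_\ga(s,t),\,k(t)-Ls\}+(C(L)+2\eta)\,\big|[t,t_0]\setminus K\big| . \]
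This function is well defined at $x$, upper semicontinuous and $L$--Lipschitz in space.

We check that $w+2\eta t$ satisfies {\bf(i)}. At times outside $K$ this is Lemma \ref{fast}. At a time in $K$, the maximum defining $w$ equals $u^n_\ga$, by \eqref{good}. A function touching $w$ from above at that time then touches $u^n_\ga$ at a regular point, or it touches $u$ at $x$. In both cases {\bf(i)} follows.

Given $t<t_0$, let $\alpha\le t\le\beta$ be the nearest points of $K$. By monotonicity and \eqref{good},
\[ 0\le k(t)-u^n_\ga(0,t)\le f_x(\alpha)-f_x(\beta)\le\lambda(\beta-\alpha). \]
Since $t_0$ is a density point, it follows that $w\le u^n_\ga+o(t_0-t)$, with equality at $(x,t_0)$. So $w+\eta t-v$ has a backward local maximum at $(x,t_0)$, against Proposition \ref{local}.

\smallskip\noindent{\bf Step 2.} Let $\alpha<\beta$ be in $K$ and $t\in[\alpha,\beta]$. We have $u^n_\ga(0,t)\le f_x(\alpha)$. Also $v(\cdot,t)\ge u(\cdot,\beta)-\Psi(\beta)$, so $V^\ga_n(t)\ge f_x(\beta)-\Psi(\beta)$ by \eqref{good}. Therefore \eqref{bad} gives
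\[ \Phi_n(\beta)\le\max\{\Phi_n(\alpha),\ \Psi(\beta)+\lambda(\beta-\alpha)\}. \]
Since $\Psi\le\Phi_n$, we obtain
\begin{equation}\label{gap}
\Phi_n(\beta)-\Phi_n(\alpha)\le\nu((\alpha,\beta))+\lambda(\beta-\alpha).
\end{equation}

\smallskip\noindent{\bf Step 3.} Let $K'\subset K$ be a compact set of density points of $K$, and let $t<t'$ be in $K'$. By Step 1, $d\Phi_n(K')=0$. We sum \eqref{gap} over the components of $(t,t')\setminus K'$ and let $n\to\infty$. This yields
\[ \nu\big(K'\cap(t,t')\big)\le\lambda\,\big|(t,t')\setminus K'\big| . \]
For a.e.\ $t\in K'$ the right side is $o(t'-t)$. Hence the density of $\nu$ vanishes a.e.\ on $K'$. Countably many such sets $K'$ cover almost all of $(0,T)$.
\end{proof}

\section{Well posedness of (HJ$\Gamma$)}\label{well}

\subsection{Comparison result}

\begin{Theorem}\label{comparison}
Let $u$ be a subsolution and $v$ a supersolution of {\rm(HJ$\Gamma$)}, with $u(\cdot,0)\le v(\cdot,0)$. Then $u\le v$ in $\Gamma\times[0,T)$ in each of the following cases:
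\begin{itemize}
\item[--] for every $x\in\VV$, the functions $u(x,\cdot)$ and $v(x,\cdot)$ have no common point of discontinuity; this is so if $u$ or $v$ is continuous;
\item[--] condition {\bf(G)} holds.
\end{itemize}
In particular, there is at most one solution with a given initial datum.
\end{Theorem}
\begin{proof}
Let $\underline v(z,t)=\min_{\tau\le t}v(z,\tau)$, a lower semicontinuous function. Suppose that a strictly sub function $\varphi$ touches it from below at $(z_0,t_0)$. Since $H\ge1$, $\varphi(z_0,\cdot)$ is strictly decreasing near $t_0$. So $\underline v(z_0,t)>\underline v(z_0,t_0)$ for $t<t_0$. Then $\underline v=v$ at $(z_0,t_0)$ and $\varphi$ touches $v$, which is impossible. Thus $\underline v$ is a supersolution. Its traces jump only at times where those of $v$ are discontinuous.

We apply Section \ref{measure} to $u-3\eta t$ and $\underline v$. By Propositions \ref{atoms}, \ref{singular} and \ref{ac}, $\nu=0$. Since $\Psi$ is right continuous at $0$, we get $\Psi\equiv\Psi(0)\le0$. Hence $u-3\eta t\le\underline v\le v$, and we let $\eta\to0$.
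\end{proof}

\subsection{Existence of solutions and stability properties}
By Remark \ref{open}, the usual argument shows that {\bf(i)} passes to upper relaxed limits of equibounded subsolutions, and to upper envelopes of their suprema. The same argument works for {\bf(ii)}, provided the limit at a vertex can be computed along any single arc. This is guaranteed by Lemma \ref{spread}. It gives, for each large $N$,
\[ u(\ga(s),t)\le\max_{t-2A/N\le\tau\le t}u(\ga(0),\tau)+Ls, \]
with $L$ independent of $u$. So the limit at a vertex is determined by the traces alone.

\begin{Theorem}\label{existence}
For any continuous $u_0$ on $\Gamma$ there is a maximal subsolution $u$ with $u(\cdot,0)=u_0$. A solution with datum $u_0$ exists if and only if $u(x,\cdot)$ is continuous for all $x\in\VV$, and it then equals $u$. If {\bf(G)} holds, {\rm(HJ$\Gamma$)} has one and only one solution for every continuous initial datum.
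\end{Theorem}
\begin{proof}
We use Perron's method \cite{I2}. Let $u$ be the supremum of the subsolutions not exceeding $u_0$ at $t=0$. By Lemma \ref{spread}, $u\le u_0$. By Lemma \ref{fast}, $u\ge\psi-C(L)t$ for every $L$--Lipschitz $\psi\le u_0$. So both semicontinuous envelopes $u^*$, $u_*$ equal $u_0$ at $t=0$. As noted above, $u^*$ is a subsolution, and hence $u=u^*$.

Suppose that $u_*-\varphi$ has a strict local minimum, with value $0$, at a point where $\varphi$ is strictly sub. Then $\varphi$ is strictly sub nearby, and we claim that it is a subsolution there. Let $\phi$ be strictly super and touch $\varphi$ from above. Inside an arc the slopes agree, and at a vertex $F_x(t,D\phi)\le F_x(t,D\varphi)$. The latter is impossible at a Kirchhoff vertex. In the other cases we get $\phi_t>\varphi_t$ a.e.\ near the contact time, which is impossible too. Now we replace $u$ locally by $\max\{u,\varphi+\eps\}$, with $\eps$ small, and contradict maximality. So $u_*$ is a supersolution.

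If the traces of $u$ are continuous, or if {\bf(G)} holds, Theorem \ref{comparison} gives $u\le u_*$, and $u$ is a solution. Conversely, any solution with datum $u_0$ equals $u$, by the same theorem.
\end{proof}

\begin{Theorem}\label{stability}
Let $H^j_\ga$, $F^j_x$ be data as in Section \ref{setting}, with the same $\kappa_x$ and $R_0$. Assume that they are bounded on bounded sets, and that the $H^j_\ga$ are coercive, uniformly in $j$. Assume further that, for every $R$,
\[ \int_0^T\sup_{s,\,|p|\le R}|H^j_\ga-H_\ga|\,dt\to0 , \]
that the same holds for $F^j_x-F_x$ at the dynamic vertices, and that $F^j_x\to F_x$ locally uniformly at the Kirchhoff vertices. Let $u_j$ and $u$ be solutions of the corresponding problems, with $u_j(\cdot,0)\to u(\cdot,0)$ uniformly. Then $u_j\to u$ locally uniformly in $\Gamma\times[0,T)$.
\end{Theorem}
\begin{proof}
By Lemma \ref{spread} and Corollary \ref{barrier}, the $u_j$ are equibounded, and their relaxed limits $\overline u$, $\underline u$ equal $u$ at $t=0$. Let $e_j(t)$ be the sum of the suprema in the statement, with $R$ large. If $\varphi$ is strictly super at a point for the limit problem, then $\varphi+\int_0^te_j$ is strictly super nearby for the $j$--th problem, when $j$ is large. The same goes for the inequality in {\bf(ii)}, where only bounded momenta matter by coercivity. For strictly sub functions we use $\varphi-\int_0^te_j$. Since $\int_0^Te_j\to0$, $\overline u$ is a subsolution and $\underline u$ is a supersolution. As $u$ is continuous, Theorem \ref{comparison} gives $\overline u\le u\le\underline u$.
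\end{proof}

\begin{Remark}
Theorems \ref{comparison} and \ref{existence} also give comparison and, under {\bf(G)}, existence if integrable functions of time are added to the $H_\ga$ and to the dynamic $F_x$. In particular flux limiters in $L^1(0,T)$ are admissible. To see this, approximate these functions by smooth ones, with total error $e_j\to0$ in $L^1$. If $u$ and $v$ are a sub and a supersolution, then $u-\int_0^te_j$ and $v+\int_0^te_j$ are so for the approximate problem, which gives comparison. The approximate solutions form a Cauchy sequence in the uniform norm, and their limit is a solution by the preceding proof.
\end{Remark}

\section{Loss of continuity}\label{loss}

\begin{Theorem}\label{sharp}
Let $m\le M$ be increasing homeomorphisms of $[0,\infty)$, with $M$ convex or concave. Consider the condition
\begin{equation}\label{crit}
\int^\infty\frac{M^{-1}(m(L))}{L^2}\,dL=\infty\ \text{ if $M$ is convex},\qquad
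\int^\infty\frac{dm}{M}=\infty\ \text{ if $M$ is concave}.
\end{equation}
If \eqref{crit} holds and $m(|p|)\le H_\ga\le M(|p|)$ for all $\ga$, then {\rm(HJ$\Gamma$)} has a solution for every continuous initial datum.

If \eqref{crit} fails, there are a continuous Hamiltonian $H(t,p)$ with $m(|p|)\le H\le M(|p|)$, and a Lipschitz initial datum, for which the problem on a single arc with zero flux limiters has no solution.
\end{Theorem}
\begin{proof}
If \eqref{crit} holds, we have {\bf(G2)} with $P=M^{-1}\circ m$ in the convex case, and {\bf(G1)} with $D=1+M$ in the concave case. So Theorem \ref{existence} applies. Assume now that \eqref{crit} fails. We construct a front at $s=0$ which steepens infinitely often and keeps half of its height.

\smallskip\noindent{\bf Step 1.} We find $1<L_0<L_1<\dots\to\infty$, with $L_0$ as large as we wish, and $\sigma_k>0$, $\beta_k\ge0$ with the following properties. Setting $m_k=m(L_{k+1})$,
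\begin{equation}\label{choice}
M(P)\ge\sigma_kP-\beta_k\ \text{ on }[0,L_k],\qquad
\eps_k:=\frac{m_k+\beta_k}{\sigma_kL_k}\ \text{ satisfies }\ \sum_k\eps_k\le\frac12 .
\end{equation}
If $M$ is concave, take $m(L_k)=2^{k+k_0}$, $\beta_k=0$ and $\sigma_k=M(L_k)/L_k$. Then $\eps_k\le4\int_{L_{k-1}}^{L_k}dm/M$.

If $M$ is convex, take $L_k=2^{k+k_0}$, and let $\sigma_kP-\beta_k$ be a supporting line of $M$ at $P_k=M^{-1}(m_k)$. Then
\[ \eps_k=P_k/L_k\le4\int_{L_{k+1}}^{L_{k+2}}M^{-1}(m(L))\,L^{-2}\,dL . \]
In both cases \eqref{choice} holds for $k_0$ large. We put $\lambda_k=\sigma_kL_k-\beta_k$ and note that $m_k<\lambda_k\le M(L_k)$.

\smallskip\noindent{\bf Step 2.} Starting from $a_0=1$, $b_0=0$, $t_0=0$, define
\begin{gather*}
h_k=a_k-b_k,\qquad \delta_k=\frac{h_k}{\sigma_kL_k},\qquad t_{k+1}=t_k+\delta_k,\\
a_{k+1}=a_k-m_k\delta_k,\qquad b_{k+1}=b_k+\beta_k\delta_k .
\end{gather*}
Then $h_{k+1}=(1-\eps_k)h_k$, so $1/2\le h_k\le1$. Also $\delta_k\le\eps_k/m_0$, so $t_k\to t^*<T$ if $k_0$ is large.

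Let $H_k(p)=M(|p|)$ outside $[-2L_{k+1},-L_k]$. On $[-L_{k+1},-L_k]$ let $H_k$ be affine, with $H_k(-L_{k+1})=m_k$ and $H_k(-L_k)=M(L_k)$. On the remaining interval, extend it continuously between $m(|p|)$ and $M(|p|)$. Then $m(|p|)\le H_k\le M(|p|)$ everywhere. Set $\widehat H=H_k$ for $t_k\le t<t_{k+1}$, and $\widehat H=M(|p|)$ for $t\ge t^*$.

For $\tau=t-t_k\in[0,\delta_k]$ consider
\[ \underline u=a_k-L_{k+1}s-m_k\tau,\qquad
\overline u=\max\{\underline u,\ a_k-L_ks-\lambda_k\tau,\ b_k+\beta_k\tau\}. \]
The function $\underline u$ is a subsolution, since it solves the equation and decreases in time. We check that $\overline u$ is a supersolution.

If $\varphi\in C^1$ gives an ordinary local minimum of $\overline u-\varphi$ inside the arc, then $(-\varphi',-\varphi_t)$ lies in the triangle with vertices $(0,-\beta_k)$, $(L_k,\lambda_k)$, $(L_{k+1},m_k)$. By \eqref{choice} and $\lambda_k\le M(L_k)$, this triangle lies below the graph of $P\mapsto H_k(-P)$. Near $s=0$, for $0<\tau<\delta_k$, we have $\overline u=\underline u$, and $H_k\ge m_k$ on $(-\infty,-L_{k+1}]$. Near $s=1$ we have $\overline u=b_k+\beta_k\tau$, which is nondecreasing in time. So $\overline u$ is a supersolution. Finally, $\overline u$ equals $\max\{a_k-L_ks,b_k\}$ at time $t_k$ and $\max\{a_{k+1}-L_{k+1}s,b_{k+1}\}$ at time $t_{k+1}$.

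\smallskip\noindent{\bf Step 3.} Each difference $H_{k+1}-H_k$ is bounded. Interpolating linearly in time on short intervals around the $t_k$, we obtain a Hamiltonian $H$ between $m(|p|)$ and $M(|p|)$ such that
\[ E(t)=\int_0^t\sup_p|H-\widehat H|\,d\tau\le\frac18 . \]
It is continuous, also at $t^*$, because $H_k=M(|p|)$ for $|p|\le L_k$.

Suppose that $u$ is a solution for $H$ with datum $(1-L_0s)^+$. Then $u-E$ is a subsolution and $u+E$ is a supersolution for $\widehat H$. Applying Theorem \ref{comparison} on each interval $[t_k,t_{k+1}]$, we get by induction
\[ a_k-L_ks-E(t_k)\le u(s,t_k)\le\max\{a_k-L_ks,\,b_k\}+E(t_k). \]
Hence $u(0,t_k)-u(h_k/L_k,t_k)\ge1/4$ for all $k$. This contradicts the continuity of $u$ at $(0,t^*)$.
\end{proof}

By the proof of Theorem \ref{existence}, comparison between semicontinuous functions also fails in this example. So the additional hypotheses of Theorem \ref{comparison} cannot both be dropped.

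\appendix
\section{Proof of Proposition \ref{local}}\label{app}

We use an elementary fact, compare \cite[Lemma 2.1]{FIM}. Let $W$ be lower semicontinuous with $W(0)=0$, and let $q\in\R$ lie between the lower and the upper limit of $W(s)/s$ as $s\to0^+$. Then there are $s_j\to0^+$ and subgradients $q_j\to q$ of $W$ at $s_j$, with $W(s_j)\to0$.

If $q$ is strictly between the two limits, minimize $W-qs$ on $[0,r]$, for small $r$ with $W(r)>qr$. If the two limits equal $q$, minimize $W-qs+\eps(s-r)^2/r$ on $[0,2r]$, for small $\eps$ and then small $r$. The remaining cases follow by approximation.

\smallskip\noindent{\bf Step 1.} Suppose that $w-v$ has a maximum at $(z_0,t_0)$ on $\mathcal N=B\times[t_0-\rho,t_0]$. Here $B$ is the closed ball of radius $\rho$ around $z_0$, with no vertex other than possibly $z_0$. We subtract $d(z,z_0)^2+(t-t_0)^2$ from $w$ to make the maximum strict. This leaves the slopes at $z_0$ unchanged, and changes the others, which are bounded, by at most $2\rho$. So the hypothesis is preserved if we halve $\eta$ and take $\rho$ small.

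Let $\Lambda$ be a Lipschitz constant of $w$ in space. Fix $R>\max\{\Lambda,R_0\}$, put $C=C(R)$, and take $R'>R$ with $H_\ga\ge C$ for $|p|\ge R'$.

Mollify the $H_\ga$ and the dynamic $F_x$ in time, and leave the other $F_x$ unchanged. We get continuous functions $\widetilde H$, $\widetilde F$ with the same bounds and the same moduli in $(s,p)$. Let $e(t)$ be the largest error for slopes in $[-R'-1,R'+1]$. By equicontinuity, $\int_0^Te$ can be made as small as we like. The functions
\[ \widetilde w=w+\eta t-\int_0^te,\qquad \widetilde v=v+\int_0^te \]
satisfy the ordinary relaxed viscosity inequalities for $\widetilde H$, $\widetilde F$, when tested with $C^1$ functions with slopes in that range. We fix the mollification so that the maximum of $\widetilde w-\widetilde v-\eta t$ on $\mathcal N$ is attained neither on $\partial B$ nor at $t=t_0-\rho$.

\smallskip\noindent{\bf Step 2.} Let $(\bar z,\bar t,\bar\tau)$ maximize
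\[ \widetilde w(z,t)-\widetilde v(z,\tau)-\eta t-\frac{(t-\tau)^2}{2\sigma} \]
on $B\times[t_0-\rho,t_0]^2$. As $\sigma\to0$ we have $\bar t-\bar\tau\to0$. For $\sigma$ small, $\bar z\notin\partial B$, both times exceed $t_0-\rho$, and $\widetilde H$ at times $\bar t$ and $\bar\tau$ differs by at most $\eta/4$ for $|p|\le R'$. Put $b=(\bar t-\bar\tau)/\sigma$ and $a=b+\eta$. By maximality,
\begin{align*}
\mathcal P(z,t)&:=\widetilde w(z,t)-\widetilde w(\bar z,\bar t)-a(t-\bar t)-(t-\bar t)^2/\sigma\\
&\le\widetilde v(z,\tau)-\widetilde v(\bar z,\bar\tau)-b(\tau-\bar\tau)+(\tau-\bar\tau)^2/\sigma=:\mathcal Q(z,\tau).
\end{align*}
Define
\[ U(z)=\max_t[\mathcal P(z,t)-(t-\bar t)^2],\qquad V(z)=\min_\tau[\mathcal Q(z,\tau)+(\tau-\bar\tau)^2]. \]
Then $U\le V$, both vanish at $\bar z$, $U$ is $\Lambda$--Lipschitz and $V$ is lower semicontinuous. The optimal times satisfy
\begin{equation}\label{times}
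(t-\bar t)^2\le2\Lambda\,d(z,\bar z),\qquad (\tau-\bar\tau)^2\le V(z)+\Lambda\,d(z,\bar z).
\end{equation}

If $\bar z$ is not a vertex, we regard it as a Kirchhoff vertex with two branches and $\widetilde F=-p_1-p_2$. This is legitimate. A function which touches from above and has a convex corner, or touches from below and has a concave corner, can be replaced by a smooth one with the same slope on one branch.

\smallskip\noindent{\bf Step 3.} On the $i$--th branch leaving $\bar z$, let $s$ be the distance from $\bar z$, and let $G_i(p)$ be the value of $\widetilde H$ at the point $\bar z$, time $\bar t$ and outward slope $p$. Set
\[ p_i^-=\liminf_{s\to0}\frac{U(s)}s,\qquad p_i=\limsup_{s\to0}\frac{U(s)}s,\qquad q_i=\liminf_{s\to0}\frac{V(s)}s\ge p_i^-. \]
The elementary fact, \eqref{times} and the viscosity inequalities inside the branch give
\[ G_i\le-a\ \text{ on }[p_i^-,p_i],\qquad G_i(q_i)\ge-b-\frac\eta4=-a+\frac{3\eta}4\ \text{ if }q_i\le R'. \]
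Consequently $p_i<q_i$.

We claim that $-b-\eta/4\le C$. If not, $q_i>R$ for all $i$, so $\widetilde v$ is touched from below at $(\bar z,\bar\tau)$ by a function with time derivative $b$ and all slopes equal to $R$. But $b+\widetilde H<0$ on every branch for this slope, and $\kappa b+\widetilde F(\bar\tau,R\one)<0$, a contradiction.

It follows that $G_i(\min\{q_i,R'\})\ge-a+3\eta/4$ in every case. So we can choose
\[ p_i<r_i<r_i'<\min\{q_i,R'\}\quad\text{with}\quad G_i(r_i)=-a+\frac\eta4,\quad G_i(r_i')=-a+\frac\eta2 . \]
By equicontinuity, $r_i'-r_i\ge h$ for some $h>0$ independent of $\sigma$.

Since $r_i>p_i$, the function $\widetilde w$ is touched from above at $(\bar z,\bar t)$ by a function with time derivative $a$ and slopes $r=(r_i)$. Since $r_i'<q_i$, the function $\widetilde v$ is touched from below at $(\bar z,\bar\tau)$ by one with time derivative $b$ and slopes $r'=(r_i')$. By the choice of $r$ and $r'$, the inequalities on the branches all fail. So those for the vertex condition hold:
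\[ \kappa a+\widetilde F(\bar t,r)\le0\le\kappa b+\widetilde F(\bar\tau,r')\le\kappa b+\widetilde F(\bar\tau,r+h\one). \]
The slopes are bounded. Letting $\sigma\to0$ along a subsequence, we find $t$ and $r$ with
\[ \kappa\eta+\widetilde F(t,r)\le\widetilde F(t,r+h\one). \]
This contradicts monotonicity if $\kappa=1$, and strict monotonicity if $\kappa=0$. \qed

\end{document}
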